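\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large A Short Proof of the Existence Criterion for\\
Harmonic Maps with Potential from $\R^2$ into $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of R.~Jiang's necessary and sufficient condition for the existence of equivariant harmonic maps with potential from $\R^2$ into $S^2$. We take the logarithmic derivative of the inverse of the profile as the unknown. The energy then becomes convex, and the potential term becomes monotone. A single constrained minimization produces the solution, together with its monotonicity and exponential decay.
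\end{abstract}

\section{Introduction}

Given Riemannian manifolds $M$, $N$ and a function $H:N\to\R$, the critical points $u:M\to N$ of
$$F(u)=\int_M\Big(\frac12|\nabla u|^2+H(u)\Big)$$
are known as \emph{harmonic maps with potential} $H$; see \cite{FR}. Here $M=\R^2$, $N=S^2\subset\mathbb C\oplus\R$, and $H=G\circ d$, where $d$ is the distance to the north pole. For an $m$-equivariant map
$$u(r,\theta)=\big(\sin h(r)\,e^{im\theta},\ \cos h(r)\big),\qquad m\in\mathbb Z\setminus\{0\},$$
we have $F(u)=2\pi J(h)$, with
$$J(h)=\frac12\int_0^\infty\Big(h'^2+\frac{m^2\sin^2h}{r^2}\Big)r\,dr+\int_0^\infty G(h)\,r\,dr.$$
Writing $g=G'$, we are led to the problem
\begin{gather}
r(rh')'=m^2\sin h\cos h+r^2g(h),\qquad 0<r<\infty,\label{ode}\\
h(0)=0,\qquad h(\infty)=\pi,\label{bc}
\end{gather}
for $h\in C[0,\infty)\cap C^2(0,\infty)$.

The case $g(x)=(\omega+\lambda\cos x)\sin x$ describes time-periodic solutions of a Landau-Lifshitz equation. Gustafson and Shatah \cite{GS} solved it by variational methods for $\lambda>0$ and small $\omega>0$. Jiang \cite{J} then decided the solvability for every $g$ with the following properties:
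\begin{itemize}
\item[$(i)$] $g(0)=g(\pi)=0$, and for some $\xi\in(0,\pi)$ we have $g>0$ on $(0,\xi)$ and $g<0$ on $(\xi,\pi)$;
\item[$(ii)$] $\int_0^\pi g(x)\,dx>0$;
\item[$(iii)$] $g'(\pi)>0$.
\end{itemize}
His criterion involves the primitive $G$ that vanishes at $\pi$ and the profile $\varphi_1$ of a harmonic map:
$$G(x)=-\int_x^\pi g(t)\,dt,\qquad \varphi_1(r)=2\arctan\big(r^{|m|}\big).$$

\begin{thm}[Jiang \cite{J}]\label{main}
Let $m\neq0$ be an integer, and let $g\in C^1([0,\pi])$ satisfy $(i)$--$(iii)$. Then \eqref{ode}--\eqref{bc} has a solution with $0<h<\pi$ on $(0,\infty)$ if and only if
\begin{equation}\label{crit}
0<\int_0^\infty G(\varphi_1(r))\,r\,dr\le\infty.
\end{equation}
In that case there is a solution with $h'>0$ on $(0,\infty)$ and $\pi-h(r)=O(e^{-\kappa r})$ as $r\to\infty$, for every $\kappa<\sqrt{g'(\pi)}$.
\end{thm}

\begin{rem}
The theorem is stated in \cite{J} for smooth $g$, with the comment that $C^{\max\{1,|m|-2\}}$ is enough. Our proof works with $g\in C^1$ for all $m$, and it needs $(iii)$ only for the decay.
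\end{rem}

The proof in \cite{J}, which is the only one we know, is by shooting. It requires the theory of a singular initial value problem, the solution of two auxiliary boundary value problems, and blow-up arguments for small and for large initial data. None of these is needed below. We describe an increasing profile $h$ by the ratio $y=|m|\sin h/(rh')$, regarded as a function of $x=h(r)$, and minimize the Dirichlet energy under the constraint $\int G(h)\,r\,dr\le0$. Replacing $y$ by $\min\{y,1\}$ increases neither integral, so compactness is immediate. Condition \eqref{crit} says precisely that the unconstrained minimizer $y\equiv1$ violates the constraint. The Lagrange multiplier is therefore positive, and a dilation removes it.

Several ingredients are borrowed. Minimizing under a constraint on the potential term and scaling out the multiplier is the method of Coleman, Glaser and Martin \cite{CGM} and, in the plane, of Berestycki, Gallou\"et and Kavian \cite{BGK}. The values of a monotone solution serve as the independent variable in the variational principles of Benguria and Depassier \cite{BD} and of Espinosa \cite{E}. The inverse of a monotone profile also appears in the recent work \cite{DMSS} on chiral skyrmions, while in \cite{L} such profiles are constructed by shooting. Our proof of necessity is a condensed form of Jiang's comparison with a harmonic map, based on the same Pohozaev identity \cite[Section 5]{J}. What we add is the minimization in the variable $y$. No result of these papers is used.

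Section 2 introduces the new variable and proves that \eqref{crit} is necessary. Section 3 solves the minimization problem, and Section 4 completes the proof of Theorem \ref{main}. In Section 5 we evaluate the criterion for the Landau-Lifshitz nonlinearity.

\medskip
\noindent\textbf{Convention:} Since only $|m|$ matters, we take $m>0$. The function $g$ is always as in Theorem \ref{main}.

\section{Analysis of the O.D.E. through the inverse function}

Let $Y$ be the set of bounded measurable functions $y:(0,\pi)\to[0,\infty)$. For $y\in Y$ define
$$R_y(x)=\exp\int_\xi^x\frac{y(t)}{m\sin t}\,dt,\qquad
\E(y)=\int_0^\pi\Big(y+\frac1y\Big)\sin x\,dx,\qquad
\V(y)=-\int_0^\pi gR_y^2\,dx,$$
where $1/0=\infty$. Since $R_y\le1$ on $(0,\xi)$ and $g<0$ on $(\xi,\pi)$, we have
\begin{equation}\label{low}
-gR_y^2\ge-\max|g|\qquad\text{on }(0,\pi).
\end{equation}
Thus $\V$ takes values in $(-\infty,\infty]$.

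To explain these definitions, suppose that $h$ increases from $0$ to $\pi$ with inverse $\rho$, and put $y=m\sin x\,\rho'/\rho$. Then $\rho=\rho(\xi)R_y$, and formally $2J(h)=m\,\E(y)+\rho(\xi)^2\,\V(y)$. So we should expect $\rho(\xi)^2$ to arise as a Lagrange multiplier.

\begin{lem}\label{V}
\begin{itemize}
\item[(a)] If $y,z\in Y$ and $y\le z$, then $\V(y)\le\V(z)$.
\item[(b)] Condition \eqref{crit} is equivalent to $\V(1)>0$.
\item[(c)] $\V(\varepsilon)<0$ for all small constants $\varepsilon>0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) On $(0,\xi)$ we have $R_y\ge R_z$ and $g>0$. On $(\xi,\pi)$ we have $R_y\le R_z$ and $g<0$.

(b) We have $R_1(x)=\big(\tan\frac x2\big/\tan\frac\xi2\big)^{1/m}$, and $\varphi_1(r)<x$ is equivalent to $r<\tan^{1/m}\frac x2$. Apply Tonelli's theorem to the positive and negative parts of $g$, the first of which gives a finite contribution. This yields
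\begin{equation}\label{fub}
2\int_0^\infty G(\varphi_1(r))\,r\,dr=-\int_0^\pi g(x)\tan^{2/m}\frac x2\,dx=\Big(\tan\frac\xi2\Big)^{2/m}\,\V(1).
\end{equation}

(c) For $\varepsilon\le m/4$ we have $R_\varepsilon^2=R_1^{2\varepsilon}\le1+R_1^{m/2}\in L^1(0,\pi)$. By dominated convergence and $(ii)$, $\V(\varepsilon)\to-\int_0^\pi g<0$ as $\varepsilon\to0$.
\end{proof}

The next lemma does not assume that $h$ is monotone.

\begin{lem}\label{nec}
If \eqref{ode}--\eqref{bc} has a solution $h$ with $0<h<\pi$ on $(0,\infty)$, then $\V(1)>0$.
\end{lem}

\begin{proof}
Multiplying \eqref{ode} by $2h'$ gives the Pohozaev identity
\begin{equation}\label{poh}
P'=2r^2g(h)h',\qquad\text{where } P=(rh')^2-m^2\sin^2h.
\end{equation}
For small $r$ the right side of \eqref{ode} is positive, so $rh'$ is strictly increasing there. Its limit as $r\to0$ must be $0$, because $h$ is bounded. Hence $P(0+)=0$, and $h'>0$ for small $r$. By \eqref{poh}, also $P>0$ for small $r$.

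Let $(0,r_*)$, with $r_*\le\infty$, be the largest interval on which $P>0$. There $h'$ cannot vanish, so $rh'>m\sin h$. Thus $h$ maps $(0,r_*)$ onto an interval $(0,b)$, $b\le\pi$, and has an increasing inverse $\rho$. By \eqref{poh},
$$P(\rho(x))=2\int_0^xg\rho^2\,dt,\qquad 0<x<b.$$
Moreover $\liminf_{r\uparrow r_*}P(r)=0$. If $r_*<\infty$, this follows from the maximality of $r_*$. If $r_*=\infty$, it follows from $0<P\le(rh')^2$ and the boundedness of $h$. In view of the sign of $g$, we conclude that
$$b>\xi\qquad\text{and}\qquad\int_0^bg\rho^2\,dx=0.$$

The inequality $rh'>m\sin h$ means that $(\log\rho)'<1/(m\sin x)=(\log R_1)'$. Therefore $\rho/\rho(\xi)>R_1$ on $(0,\xi)$ and $\rho/\rho(\xi)<R_1$ on $(\xi,b)$. Using the sign of $g$ again, we obtain
$$0=-\int_0^b\frac{g\rho^2}{\rho(\xi)^2}\,dx<-\int_0^bgR_1^2\,dx\le\V(1).\qedhere$$
\end{proof}

\section{The solvability of a constrained minimization problem}

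\begin{thm}\label{min}
Suppose that $\V(1)>0$. Then there is a function $\rho\in C^2(0,\pi)$, with $\rho>0$, $\rho'>0$ and $g\rho^2\in L^1(0,\pi)$, such that $p=\rho/\rho'$ satisfies
\begin{equation}\label{first}
p(x)^2-m^2\sin^2x=2\int_0^xg\rho^2\,dt=-2\int_x^\pi g\rho^2\,dt,\qquad 0<x<\pi.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1. The functional $\E$ attains its infimum on $K=\{y\in Y:\V(y)\le0\}$.}

The infimum is finite by Lemma \ref{V}(c). Replacing $y$ by $\min\{y,1\}$ does not increase $\E$, and by Lemma \ref{V}(a) it does not increase $\V$. So there is a minimizing sequence with $0\le y_k\le1$. A subsequence converges weakly in $L^2(0,\pi)$ to some $y$ with $0\le y\le1$. Then $R_{y_k}\to R_y$ pointwise, and \eqref{low} and Fatou's lemma give $\V(y)\le0$.

On the closed convex set $\{0\le z\le1\}\subset L^2(0,\pi)$, the functional $\E$ is convex, and it is lower semicontinuous by Fatou's lemma. Hence it is weakly lower semicontinuous there, and $y$ minimizes $\E$ over all of $K$. Since $\E(y)$ and $\V(y)$ are finite, $y>0$ a.e. and $gR_y^2\in L^1(0,\pi)$.

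\medskip
\emph{Step 2. The Euler-Lagrange equation.}

For $\psi\in C_c^\infty(0,\pi)$ we have $ye^\psi\in Y$. This variation multiplies each of $y$, $1/y$ and $R_y^2$ by a bounded factor. By dominated convergence, $\E(ye^\psi)$ and $\V(ye^\psi)$ are $C^1$ functions of $\psi$ on every finite-dimensional subspace of $C_c^\infty(0,\pi)$. Their differentials at $\psi=0$ are
\begin{align*}
d\E(\psi)&=\int_0^\pi\Big(y-\frac1y\Big)\psi\sin x\,dx,\\
d\V(\psi)&=-2\int_0^\pi g(t)R_y(t)^2\int_\xi^t\frac{y\psi}{m\sin x}\,dx\,dt
=\int_0^\pi\frac{yW}{m\sin x}\,\psi\,dx,
\end{align*}
where, by Fubini's theorem,
$$W(x)=2\int_0^xgR_y^2\,dt\quad(x\le\xi),\qquad W(x)=-2\int_x^\pi gR_y^2\,dt\quad(x>\xi).$$
By $(i)$, $W>0$ on $(0,\pi)$. In particular, $d\V(\psi_0)\neq0$ for some $\psi_0$.

We have $d\E\neq0$, since otherwise $y=1$ a.e., whereas $1\notin K$. So the constraint is active, that is, $\V(y)=0$. Consequently both formulas for $W$ hold on all of $(0,\pi)$, and $W\in C^1(0,\pi)$.

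Define $\mu$ by $m\,d\E(\psi_0)+\mu\,d\V(\psi_0)=0$. The Lagrange multiplier rule on the span of $\psi_0$ and an arbitrary $\psi$ gives $m\,d\E(\psi)+\mu\,d\V(\psi)=0$. This means that
\begin{equation}\label{EL}
\Big(\frac{m\sin x}{y}\Big)^2=m^2\sin^2x+\mu W\qquad\text{a.e. in }(0,\pi).
\end{equation}
Since $y\le1$, $y\not\equiv1$ and $W>0$, we must have $\mu>0$. By \eqref{EL}, $m\sin x/y$ agrees a.e. with a positive function $p\in C^1(0,\pi)$. Hence $\rho=\sqrt\mu\,R_y$ is of class $C^2$ and $\rho'/\rho=1/p$. Now \eqref{EL} is exactly \eqref{first}.
\end{proof}

\section{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{nec} and \ref{V}(b) show that \eqref{crit} is necessary. Conversely, assume \eqref{crit}. Then $\V(1)>0$, and we take $\rho$ and $p$ from Theorem \ref{min}.

We claim that $\rho$ maps $(0,\pi)$ onto $(0,\infty)$. Otherwise the increasing function $\log\rho$ has a finite limit at an endpoint $x_0\in\{0,\pi\}$. Then $\rho$ is bounded near $x_0$. As $g(x)=O(|x-x_0|)$, \eqref{first} gives $p(x)=O(|x-x_0|)$. So $(\log\rho)'=1/p$ is not integrable near $x_0$, which is a contradiction.

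The inverse $h$ of $\rho$ therefore belongs to $C^2(0,\infty)$, takes values in $(0,\pi)$, and satisfies \eqref{bc} and $rh'=p(h)>0$. Differentiating \eqref{first}, we find
$$r(rh')'=p(h)p'(h)=m^2\sin h\cos h+r^2g(h),$$
which is \eqref{ode}.

Finally, for $x\ge\xi$, \eqref{first} and the monotonicity of $\rho$ give
$$p(x)^2\ge-2\rho(x)^2\int_x^\pi g\,dt=2\rho(x)^2G(x).$$
In other words, $h'\ge\sqrt{2G(h)}$ wherever $h\ge\xi$. Since $2G(x)/(\pi-x)^2\to g'(\pi)>0$ as $x\to\pi$, for each $\kappa<\sqrt{g'(\pi)}$ we have $h'\ge\kappa(\pi-h)$ for large $r$. Thus $e^{\kappa r}(\pi-h)$ is eventually nonincreasing, and $\pi-h=O(e^{-\kappa r})$.
\end{proof}

\begin{rem}
If $g$ is smooth, then our solution is smooth up to $r=0$, by the following standard bootstrap. Since $rh'\ge m\sin h$, the function $r^{-m}\tan(h/2)$ is nondecreasing, so $v=h/r^m$ is bounded. Equation \eqref{ode} reads $(r^{2m+1}v')'=r^{2m+1}\Phi(r,v)$, where
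$$\Phi(r,v)=m^2\,\frac{\sin(r^mv)\cos(r^mv)-r^mv}{r^{m+2}}+\frac{g(r^mv)}{r^m}$$
is smooth up to $r=0$. Also $r^{2m+1}v'=r^m(p(h)-mh)\to0$ as $r\to0$. Hence $v'(r)=r\int_0^1t^{2m+1}\Phi(rt,v(rt))\,dt$, and induction gives $v\in C^\infty[0,\infty)$.
\end{rem}

\section{An application to the Landau-Lifshitz equation}

For the nonlinearity of \cite{GS}, formula \eqref{fub} reduces the criterion to an integration by parts. This recovers the threshold found in \cite[Section 6]{J}.

\begin{coro}
Let $g(x)=(\omega+\lambda\cos x)\sin x$ with $0<\omega<\lambda$. Then \eqref{ode}--\eqref{bc} has a solution with $0<h<\pi$ on $(0,\infty)$ if and only if $\omega<\lambda/m$.
\end{coro}

\begin{proof}
Conditions $(i)$--$(iii)$ hold, with $\cos\xi=-\omega/\lambda$, $\int_0^\pi g=2\omega$ and $g'(\pi)=\lambda-\omega$. Put $\tau=\tan^{2/m}\frac x2$. By \eqref{fub}, the criterion is $-\int_0^\pi g\tau\,dx>0$. If $m=1$, then $-g\tau\sim4(\lambda-\omega)/(\pi-x)$ as $x\to\pi$, so the left side is $+\infty$. If $m\ge2$, we integrate by parts, using $\tau'\sin x=2\tau/m$, and obtain
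$$-\int_0^\pi g\tau\,dx=\Big(\frac\lambda m-\omega\Big)\int_0^\pi\tau\sin x\,dx.\qedhere$$
\end{proof}

\end{document}
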